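# Exact results for the invasion sandpile model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The invasion sandpile is a two-species model of immiscible flow in which a site topples when either species, or their sum, exceeds a threshold. Simulations placed its large avalanches in the Bak–Tang–Wiesenfeld (BTW) class and suggested different exponents at small scales. We analyze the model exactly. For the published rule, which moves one grain per toppling, we prove that the steady state is saturated and that every avalanche is a single path to the boundary. On an $L\times L$ lattice the avalanche size then obeys $P(s\le t)\le 4t/L$. This excludes the BTW class for all thresholds and forces $\tau_s<1$ and $\tau_m\le 1/2$. For a rule that moves four grains of one species, we prove that BTW statistics hold exactly when the pore capacity is the binding threshold, and asymptotically for large, well separated thresholds. In that limit one-species clusters do show two regimes, and the small-scale one is subcritical site percolation.

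## I. Introduction

When one fluid displaces another in a porous medium, the front advances by crossing local thresholds, as in invasion percolation [1]. Sandpiles [2] describe a related effect, in which fluid stays at rest until its local saturation is large enough. Najafi, Moghaddam, Samadpour and Araújo [3] combined the two in the *invasion sandpile*, where two species share the capacity of each site. They reported BTW statistics for large avalanches, different exponents below a crossover scale that stays finite as $L\to\infty$, and concluded that the BTW class governs the thermodynamic limit. To our knowledge these simulations, reviewed in Ref. [4], are the only results on the model.

More is known for one species. Dhar [5] found the steady state and the Green's function of the BTW model. On $\mathbb Z^2$, its avalanche mass has a tail of at least $t^{-3/8+o(1)}$ [6], and Bou-Rabee [7] recently proved that its avalanches are finite, with a logarithmic bound on the radius. These works rely on the Abelian property, which the invasion rules do not provide. Two-component Abelian models were studied in Ref. [8].

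Here we replace the numerical picture by theorems. For the rule stated in Ref. [3], the conclusion of BTW universality is false. It becomes true, in a precise sense, when a toppling moves four grains, and two regimes then follow from a percolation mechanism. The saturation behind the first result is familiar from the minimally stable state of the one-dimensional pile [2], and avalanches that are single paths also occur for Eulerian walkers [9].

Section II defines both rules. Section III contains the results and their proofs, and Sec. IV discusses their scope.

## II. The model

Each site of $\Lambda=\{1,\dots,L\}^2$, $L\ge3$, holds $h_r\ge0$ red and $h_b\ge0$ blue grains. Write $z=h_r+h_b$, and let $h\equiv h_{\rm th}$ and $H_0<2h$ be the thresholds. A site is unstable under any of the conditions

$$
\text{C1: } h_r>h,\qquad \text{C2: } h_b>h,\qquad \text{C3: } z>H_0 .
$$

At each step a grain of uniformly random colour is added at a uniformly random site $i$, and the pile relaxes. A *steady state* is any stationary law of this Markov chain. A stable site is *saturated* if $z=H_0$.

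The size $s$ of an avalanche is its number of topplings, the mass $m$ is its number of toppled sites, and $l$ is the length of its external perimeter. The extent $R$ is the number of sites along the longer side of its bounding box. Positive constants $c,C$ do not depend on $L$ or on the thresholds.

**Single-grain rule** [3]. Under C1 a red grain moves to the neighbour with the fewest red grains, and under C2 the same happens for blue. If only C3 holds, a fair coin selects the colour that moves.

The conditions are thus tested in their listed order, as in the example in Fig. 1 of Ref. [3]. Ties are broken at random, each tied neighbour having positive probability. The exterior counts as empty, so a toppling boundary site expels its grain. We assume $h\le H_0<2h$. The case $H_0<h$ reduces to $h=H_0$, since an absent colour cannot be moved.

When a grain lands on a stable site, there are three possible outcomes.

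- (a) The site is unsaturated and has fewer than $h$ grains of that colour. The grain stays.
- (b) The site has $h$ grains of that colour. The grain is *passed* on.
- (c) The site is saturated and has fewer than $h$ grains of that colour. With probability $1/2$ the grain is passed on. Otherwise it is *exchanged*: it stays, and a grain of the other colour leaves.

In each case the site ends up stable. Only one grain is therefore in motion at any time.

**Four-grain rule.** This variant keeps C1–C3 but uses the BTW toppling: a site sends one grain of a single colour to each of its four neighbours. Grains crossing the boundary are lost. We assume $6\le H_0<2h$ and fix any order of topplings.

If C3 holds, a fair coin selects the colour, unless one colour has fewer than four grains, in which case the other is used. If C3 fails but C1 or C2 holds, the offending colour is used and we call the toppling *early*. A toppling is *forced* if no coin is used. Early topplings are forced.

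## III. Results

### A. Two-species avalanches under the single-grain rule

The travelling grain is steered by heights that it also modifies, so it could conceivably be trapped. We first rule this out.

**Lemma 1.** *From any stable configuration, every avalanche ends with probability one.*

*Proof.* During an avalanche, let the *state* consist of the stable configuration together with the colour and the target site of the travelling grain. The states form a finite Markov chain. If the lemma fails, this chain has a closed communicating class $\mathcal C$ in which the avalanche never ends. In $\mathcal C$, outcome (a) never occurs and no target is a boundary site. Two facts follow.

(F1) The grain can always be passed. If its target has fewer than $h$ grains of its colour, the target is saturated and an exchange is possible.

(F2) Suppose a site emits a grain while each of its four neighbours has $h$ grains of one common colour. Then all four are possible targets.

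To see (F2), note that there is a tie if the grain has that common colour. Otherwise each neighbour has at most $H_0-h<h$ grains of the emitted colour. By (F1) a neighbour with the fewest is saturated, so it has exactly $H_0-h$, and again all four tie.

Divide the sites into the even and odd sublattices, and call a site *higher* if its second coordinate is larger. Define

$$
S=\sum_{y\ \rm odd}h_r(y),\qquad Y=\sum_{y\ \rm odd}y_2\,h_r(y).
$$

Choose a state of $\mathcal C$ that maximizes $S$ and, subject to this, maximizes $Y$. From that state, forbid exchanges at odd sites. The restricted chain reaches a closed communicating class $\mathcal D\subset\mathcal C$.

Odd sites do not change in $\mathcal D$, so every state of $\mathcal D$ maximizes $(S,Y)$. In particular, a red grain in $\mathcal D$ never targets an odd site with $h_r<h$, because an exchange there would increase $S$.

*Case 1: the travelling grain is red in some state of $\mathcal D$.* Call an even site *active* if it emits a red grain in some transition of $\mathcal D$. Active sites exist, since the red grain can be passed. By (F1), an even site is active if a red grain targets it, or if a blue grain targets it while it has $h_b<h$.

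Let $x$ be a highest active site. Its four neighbours all have $h_r=h$. Put $v=x+(0,1)$, and let $N$ be the set of the other three neighbours of $v$. The sites of $N$ are even and higher than $x$, so they are not active.

Consider a transition in which $x$ emits red and is left with contents $(r,b)$. By (F2) the grain can go to $v$, and it can be passed there. It cannot continue into $N$, so

$$
r<h_r(y)\le h\qquad\text{for all }y\in N. \tag{1}
$$

Before emitting, $x$ held $r+1\le h$ red grains. It therefore toppled under C3 alone, and $r+b=H_0$. It could have emitted blue instead, leaving $(r+1,b-1)$.

That blue grain can go to $v$ by (F2) and be passed. By Eq. (1), each $y\in N$ has

$$
h_b(y)\le H_0-r-1=b-1<h .
$$

Some site of $N$ is thus a possible next target, and it has $h_b<h$. That site is active, a contradiction.

*Case 2: the travelling grain is always blue in $\mathcal D$.* The configuration is then constant in $\mathcal D$, and every even target has $h_b=h$. A blue grain moves to a neighbour with the fewest blue grains. Hence all four neighbours of an odd target have $h_b=h$, and all four are targets.

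Let $v$ be a highest odd target, put $x=v+(0,1)$, and let $N$ be the set of the other three neighbours of $x$. These are odd and higher than $v$, so they are never targets. Consequently $h_b(v)<h_b(y)\le h$ for all $y\in N$. By (F1), $v$ is saturated, and so

$$
h_r(y)\le H_0-h_b(y)\le h_r(v)-1<h\qquad(y\in N). \tag{2}
$$

Now work in $\mathcal C$ and exchange the blue grain at $v$, which lowers $h_r(v)$ by one. Send the emitted red grain to $x$, using (F2), and pass it. By Eq. (2) it can next target some $y\in N$ and be exchanged there.

These moves transfer one red grain from $v$ to a higher odd site. They preserve $S$ and increase $Y$, again a contradiction. ∎

**Theorem 1.** *Consider the single-grain rule with any $h\le H_0<2h$.*

1. *In any run, however long, at most $H_0L^2$ additions fail to expel a grain.*
2. *After $n$ additions, all sites are saturated with probability at least $1-2^{H_0}L^2e^{-n/(4L^2)}$. Saturation then persists.*
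3. *In every steady state, each avalanche is a nearest-neighbour path from $i$ that ends at the first boundary site it meets. For $X=s,m,l,R$ and $t\ge1$,*
$$
P(X\le t)\le\frac{4t}{L},\qquad P(s=1)=\frac{4L-4}{L^2}. \tag{3}
$$
*No avalanche joins two opposite sides.*

*Proof.* Outcomes (b) and (c) leave $z$ unchanged at the site, and outcome (a) raises it by one. Thus $z(x)$ never decreases from one stable configuration to the next. By Lemma 1, each addition either expels one grain or lowers $\sum_x[H_0-z(x)]$ by one. This sum lies between $0$ and $H_0L^2$, which proves the first statement.

An unsaturated site has fewer than $h$ grains of at least one colour, because $H_0<2h$. Its total therefore increases with probability at least $1/(2L^2)$ at each step. Let $Z=2^{H_0-z(x)}$ if $x$ is unsaturated, and $Z=0$ otherwise. Each step multiplies the mean of $Z$ by at most $1-1/(4L^2)$. Summing over $x$ gives the second statement, so every steady state is supported on saturated configurations.

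In such a configuration outcome (a) is impossible, and the grain travels until a boundary site expels it. Let $d$ be the lattice distance from $i$ to the exterior, so that boundary sites have $d=1$. Then $s\ge m\ge R\ge d$ and $l\ge R$. Since $i$ is uniform, $P(d\le t)\le4t/L$. Moreover, $s=1$ exactly when $d=1$.

Finally, the path contains only one boundary site, so it cannot touch two opposite sides. ∎

The gyration radii diverge as well. If $k$ distinct sites have gyration radius $\rho$, at least $3k/4$ of them lie within $2\rho$ of their centre of mass, so $(4\rho+1)^2\ge3k/4$. Both the cluster and its perimeter contain at least $d$ sites.

Reference [3] describes its data by the scaling form $P(X)=X^{-\tau}F(X/L^{\nu})$ with $F(0)>0$. This gives each fixed large value of $X$ a probability that stays positive as $L\to\infty$. Equation (3) sends that probability to zero. Allowing an $L$-dependent amplitude does not restore the reported exponents.

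**Corollary 1.** *Let $X$ be $s$, $m$, $l$ or $R$. Suppose that $P(X)$ is within constant factors of $a_LX^{-\tau}$ on the attainable values from a fixed $X^*$ up to $L^\nu$, and that this range carries a probability bounded away from zero. Then*

$$
\nu\,(1-\tau)\ge1, \tag{4}
$$

*with equality if the power law extends down to the single-site avalanche.*

*Proof.* Equation (3) gives $a_L=O(1/L)$. Normalization then requires $\sum_{X^*\le X\le L^\nu}X^{-\tau}$ to grow at least linearly in $L$, which is Eq. (4). The smallest value of $X$ occurs exactly when $s=1$. If the power law includes that value, $a_L$ is of order $1/L$, and equality follows. ∎

Geometry gives $\nu_m,\nu_l\le2$ and $\nu_R\le1$. Table I shows the resulting constraints.

**TABLE I.** Large-scale exponents of two-species avalanches.

| Quantity | Reported in Ref. [3] | Required by Corollary 1 |
|---|---|---|
| $\tau_s$ | $1.25\pm0.03$ | $<1$ |
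| $\tau_m$ | $1.32\pm0.02$ | $\le1/2$ |
| $\tau_l$ | $1.50\pm0.03$ | $\le1/2$ |
| $\tau_R$ | – | $\le0$ |

The proof of Theorem 1 uses the choice of neighbour only through Lemma 1. Its conclusions therefore hold for any other choice under which avalanches end. If boundary sites expel grains only with some positive probability, the first two statements and the inequality in Eq. (3) still hold.

### B. The BTW limit under the four-grain rule

Let $\Delta$ be the BTW toppling matrix, with $4$ on the diagonal and $-1$ between neighbours, and let $G=\Delta^{-1}$. Let $\mathbf 1$ be the all-ones vector, $e_x$ the unit vector at $x$, and $u(x)$ the number of topplings at $x$. Each toppling lowers the nonnegative quantity $\mathbf 1^{T}Gz$ by one. For fixed $L$ and thresholds, avalanches therefore have bounded length.

A *coloured BTW avalanche* is a steady-state BTW avalanche in which each topplings is labelled red or blue by an independent fair coin. Let $f$ be the number of forced topplings in an avalanche, and put

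$$
\kappa=\min\{2h+2-H_0,\ H_0-5\}.
$$

**Theorem 2.** *In every steady state of the four-grain rule, the following hold.*

1. *The mean size is $\langle s\rangle=L^{-2}\,\mathbf 1^TG\mathbf 1$, and for every $L$,*
$$
\frac{\langle f\rangle}{\langle s\rangle}\le\frac{5}{2\kappa}. \tag{5}
$$
2. *If $H_0\le h$, the toppling numbers have exactly the BTW law, for every $L$.*
3. *The joint law of the toppling numbers and their colours is within total variation distance $CL^4\ln L/\kappa$ of a coloured BTW avalanche. If $H_0\le h$, the distance is at most $CL^2/\kappa$.*

*Proof.* One step changes $z$ by $e_i-\Delta u$. Averaging in the steady state gives the formula for $\langle s\rangle$, which is at most $CL^2$.

To count forced topplings, let $\mu=h_r-h_b$ and $V=\mu^TG\mu$. Quadratic energies of this kind are standard in chip-firing [10]. Write $\epsilon=+1$ for red and $\epsilon=-1$ for blue. The two elementary changes of $V$ are

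$$
\begin{aligned}
\text{addition at } i:&\quad 2\epsilon\,(G\mu)(i)+G_{ii},\\
\text{toppling at } x:&\quad 4-2\epsilon\,\mu(x).
\end{aligned} \tag{6}
$$

Whenever a fair coin selects $\epsilon$, the term proportional to $\epsilon$ has zero conditional mean.

At an early toppling, the chosen colour has at least $h+1$ grains and $z\le H_0$, so $\epsilon\mu(x)\ge2h+2-H_0$. At any other forced toppling, the other colour has at most three grains and $z\ge H_0+1$, so $\epsilon\mu(x)\ge H_0-5$. Stationarity of $V$ now gives

$$
2\kappa\langle f\rangle\le4\langle s\rangle+L^{-2}\operatorname{tr}G\le5\langle s\rangle,
$$

where the last step uses $G_{ij}\ge0$. This proves Eq. (5).

Next we compare the total height with a BTW pile. Put $\eta=z-H_0+3$, so that C3 reads $\eta\ge4$. We use three facts from Ref. [5]:

- Each class modulo $\Delta\mathbb Z^\Lambda$ contains exactly one recurrent configuration, and the BTW steady state is uniform on these.
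- A recurrent configuration has no nonempty set $B$ in which every height is below the number of neighbours in $B$.
- Adding $\Delta\mathbf 1\ge0$ to a recurrent configuration topples every site once.

Let $\hat\eta$ be the recurrent configuration in the class of $\eta$. Topplings preserve the class, and additions drive an irreducible random walk on the finite group of classes. In the steady state, $\hat\eta$ is therefore uniform.

Write $\eta=\hat\eta-\Delta w$ with $w$ integer. We claim that $w\ge0$. Otherwise, let $B$ be the set where $w$ attains its negative minimum. At $x\in B$ we have $\hat\eta(x)\le3-[4-\deg_B(x)]<\deg_B(x)$, which is impossible. Thus $M=\max w$ is nonnegative and vanishes exactly when $\eta=\hat\eta$.

Run $n$ steps, and let $\sigma$ record the added grains. Let $v$ be the accumulated toppling numbers of the model. Let $\hat v$ be those of the BTW pile started from $\hat\eta$ with the same additions. Denoting final values by primes, we have $w'=w+v-\hat v$.

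Set $\theta=1$ if $M\ge1$ and $\sigma\ge\Delta\mathbf 1$, and $\theta=0$ otherwise. Then $\hat v\ge\theta\mathbf 1$, so the function

$$
\bar v=\hat v-w+(M-\theta)\mathbf 1
$$

is nonnegative. For every integer $k\ge0$ it satisfies

$$
\eta+\sigma-\Delta(\bar v+k\mathbf 1)=\hat\eta'-(M-\theta+k)\Delta\mathbf 1\le3 . \tag{7}
$$

We now argue as in the least action principle [11]. We claim that after $k$ early topplings, the accumulated toppling numbers are at most $\bar v+k\mathbf 1$. Suppose that the bound holds and is attained at $x$. By Eq. (7) the current value of $\eta(x)$ is at most $3$, so $x$ cannot topple under C3. An early toppling raises both $k$ and one toppling number by one, so it also preserves the bound. This proves the claim.

It follows that $M'\le M-\theta+k$, where $k$ is the total number of early topplings in the $n$ steps. In the steady state $M$ and $M'$ have the same mean, and $\sigma$ is independent of $M$.

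Take $n=\lceil CL^2\ln L\rceil$ with $C$ large. With probability at least $1/2$, every boundary site then receives two or more grains, so that $\sigma\ge\Delta\mathbf 1$. We obtain

$$
P(\eta\ne\hat\eta)\le2n\,\langle f_{\rm early}\rangle , \tag{8}
$$

where $f_{\rm early}$ is the number of early topplings in one avalanche.

If $H_0\le h$, then C1 and C2 each imply C3. No toppling is early, and Eq. (8) gives $\eta=\hat\eta$. This proves the second statement.

For the third, attach an independent coin to the $k$th toppling of each site, for every $k$. Build a coloured BTW avalanche from $\hat\eta$, using the same addition site and the same coins. It equals the actual avalanche unless $\eta\ne\hat\eta$ or $f\ge1$. Equations (5) and (8) bound the probabilities of these two events. ∎

### C. Two regimes for one-species avalanches

We now study the limit law of Theorem 2, reached as $\kappa\to\infty$ at fixed $L$. Call a site *red* if it makes at least one red toppling. The one-species statistics of Ref. [3] are collected over the connected clusters of such sites.

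Given $u$, sites are red independently, with probabilities

$$
p(x)=1-2^{-u(x)} . \tag{9}
$$

So $p=1/2$ where a site topples once, and $p\ge3/4$ where it topples more often. The threshold for site percolation on the square lattice lies strictly between these values, since $0.556\le p_c<0.68$ [12,13].

We use two standard results [14,15]. For $p<p_c$, the size of the cluster of a given site has an exponential tail. For $p>p_c$, a $2\ell\times\ell$ rectangle is crossed in the long direction with probability at least $1-Ce^{-c\ell}$.

**Theorem 3.** *A coloured BTW avalanche has the following properties.*

1. *The number $s_r$ of red topplings satisfies*
$$
\tfrac12P(s\ge2t)\le P(s_r\ge t)\le P(s\ge t).
$$
*The same bounds relate the number of red sites to $m$.*
2. *Given $u$, the red sites in $\{u=1\}$ form site percolation with $p=1/2$. This region contains a connected set of $\ell$ red sites with probability at most $CL^2e^{-c\ell}$.*
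3. *Given $u$, with probability at least $1-CL^2e^{-c\ell}$, every $2\ell\times\ell$ rectangle inside $\{u\ge2\}$ has a red crossing in the long direction.*
4. *For large $L$, a red cluster of extent at least $L^{1/20}$ occurs with probability at least $c/L^2$.*

*Proof.* Given $u$, the variable $s_r$ is binomial with parameters $s$ and $1/2$. It is at least $s/2$ with probability at least $1/2$. The number of red sites dominates a binomial variable with parameters $m$ and $1/2$. This proves the first statement.

The second and third follow from Eq. (9), the two percolation results, and a union bound over positions.

For the fourth, we first note that every nonempty set $\{u\ge k\}$, $k\ge1$, is connected and contains $i$. Indeed, a site other than $i$ must receive at least $4k-3$ grains before its $k$th toppling. One of its neighbours has therefore already toppled $k$ times, and we can trace these events back to $i$.

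Let $\rho=\lceil L^{1/20}\rceil$ and $k=\lceil2\log_2(2\rho+1)\rceil+1$. Condition on an addition site $i$ at distance at least $L/4$ from the boundary, and put $j=i+(\rho,0)$. Dhar's formula [5] and the standard Green's function estimate [16] give

$$
\langle u(j)\rangle=G_{ij}=\frac1{2\pi}\ln\frac L\rho+O(1)=\frac{19}{2\pi}\ln\rho+O(1).
$$

Since $19/(2\pi)>2/\ln2$, this mean exceeds $k+1$ for large $L$. Also $u\le4G\mathbf 1\le CL^2$, so $P(u(j)\ge k)\ge c/L^2$.

On this event, a self-avoiding path inside $\{u\ge k\}$ runs from $i$ to the boundary of the square of radius $\rho$ centred at $i$, without leaving the square. It has at most $(2\rho+1)^2$ sites. All of them are red with probability at least $1-(2\rho+1)^22^{-k}\ge1/2$.

The chosen addition sites are a positive fraction of $\Lambda$, which completes the proof. ∎

The first statement shows that the undivided red avalanche has the same size and mass tail exponents as the BTW model, whenever these exist.

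The other statements describe what happens when it is divided into clusters. In the region that topples once, cluster sizes have an exponential cutoff on a scale independent of $L$. Large clusters nevertheless occur with polynomial probability. With high probability, every connected red set of more than $C\ln L$ sites meets the region of multiple topplings.

## IV. Concluding remarks

Under its published rule, the invasion sandpile is not in the BTW class. Its steady state is saturated, and its two-species avalanches grow without bound with $L$. The exponents reported for them in Ref. [3] therefore cannot be asymptotic exponents of that rule. Avalanches that stop in the bulk of a steady state require a move that lowers the total height of a site.

The four-grain rule has such a move, and it gives BTW statistics in the sense of Theorem 2. It also produces two regimes with a finite crossover scale, without a second critical point. This suggests that the reported small-scale exponents are effective slopes of subcritical clusters. That is an interpretation: we have run no simulations and do not know which implementation produced the published data.

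Several questions remain open.

- We have not determined the scaling of the single-grain path, or the cluster statistics of one colour along it. If the neighbour were chosen uniformly, the path would be a simple random walk, with $\nu_s=2$ and $\tau_s=1/2$. We expect the same values for the published rule.
- We have not treated a reading in which C1 and C3 act simultaneously and eject two grains. Theorem 1 does not apply to it.
- For the four-grain rule we take $\kappa\to\infty$ before $L\to\infty$, except in the first two statements of Theorem 2.
- We do not improve the known bounds [6,7] on the exponents of the BTW model itself.
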